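\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\numberwithin{equation}{section}

\newcommand{\dd}{\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\sW}{{\mathsf W}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\sQ}{{\mathsf Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cK}{{\mathcal K}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title[Integral cohomology of binary forms]{Integral cohomology of binary forms with roots of bounded multiplicity}
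\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_{d,k}\subset S^d\C^2$ be the set of binary forms all of whose roots have multiplicity less than $k$. We determine its $GL_2(\C)$-equivariant cohomology groups with integer coefficients, and its integral equivariant Chow ring, for all $2\le k\le d$. For the semistable forms we present the integral cohomology ring by generators and relations. This refines the rational presentations of Feh\'er--N\'emethi--Rim\'anyi and Spink--Tseng.
\end{abstract}

\maketitle

\section{Introduction}

With rational coefficients, the equivariant cohomology of a semistable locus is a quotient of that of the ambient space \cite{kirwan}, and one only has to find the relations. With integer coefficients this breaks down. The Euler classes of the unstable strata become zero divisors, classes of odd degree appear, and the general surjectivity theorem \cite{pt} requires inverting the orders of the stabilizers. Here we carry out the integral calculation for binary forms. We treat every bound on the multiplicities of the roots, not only the bounds that define stability and semistability.

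\medskip

Let $G=GL_2(\C)$ act on the space $V_d=S^d\C^2$ of binary forms of degree $d$. For $2\le k\le d$ let $U_{d,k}$ be the complement of the coincident root locus of forms with a root of multiplicity at least $k$. The semistable locus $X^{ss}$ is the case $k=\lfloor d/2\rfloor+1$, and the stable locus $X^s$ is the case $k=\lceil d/2\rceil$. Write
$$R=H^*(BG;\Z)=\Z[c_1,c_2]\subset R_T=\Z[u,v],\qquad c_1=u+v,\quad c_2=uv.$$
For $f\in R_T$ put $f^*(u,v)=f(v,u)$ and $\dd f=(f-f^*)/(u-v)$, and set
$$\Pi=\prod_{j=0}^{k-1}\big((d-j)u+jv\big),\qquad I=\big(\dd\Pi,\ \dd(u\Pi)\big)\subset R.$$

Feh\'er, N\'emethi and Rim\'anyi \cite[Theorems 4.3 and 4.10]{fnr} presented the rational equivariant cohomology rings of $X^{ss}$ and $X^s$, with two Thom polynomials as relations. In our notation both rings are $(R/I)\otimes\Q$. Spink and Tseng \cite{st} found the rational Chow ring of the complement of any coincident root locus, and for $U_{d,k}$ it is again $(R/I)\otimes \Q$. They also observed that the classes of coincident root loci need not generate the relations over $\Z$. The calculations with torsion that we know of concern $k=2$, the case of hyperelliptic curves. There the integral Chow rings are due to Vistoli \cite[Appendix]{eg}, Edidin--Fulghesu \cite{ef} and Di Lorenzo \cite{dl}, and the cohomology of the associated mapping class groups was studied in \cite{bc,bcp}.

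Our main result, Theorem \ref{main}, is an isomorphism of graded groups
$$H^*_G(U_{d,k};\Z)\ \cong\ R/I\ \oplus\ (R/m')\,\xi\ \oplus\bigoplus_{p\le d/k}\Theta_p$$
for all $2\le k\le d$. The first summand is the subring generated by $c_1$ and $c_2$, and it is the integral Chow ring. The class $\xi$ has odd degree and explicit finite order $m'$. For each prime $p$, the summand $\Theta_p$ is an $\F_p$-vector space whose Poincar\'e series we give in closed form. For semistable forms of any degree $d\ge3$ we obtain the whole ring (Theorem \ref{ring}):
$$H^*_G(X^{ss};\Z)=\Z[c_1,c_2,\xi]\big/\big(\dd\Pi,\ \dd(u\Pi),\ m\xi,\ \xi^2\big),$$
where $\deg\xi=2d-1$ and $m=\prod_{0\le j<d/2}\gcd(d,j)$. We do not determine the products involving the summands $\Theta_p$.

In place of the Kirwan stratification we use a bar construction, reviewed in section \ref{review}. We take it from Randal-Williams \cite{rw} and the appendix to that paper, written with Ho. It descends from work of Arnold and Segal, and is close to Vassiliev's resolutions of discriminants \cite{vassiliev}. In section \ref{page} we calculate the second page of its spectral sequence from the classes of certain coincident root loci. In section \ref{moduli} we prove that the spectral sequence degenerates modulo every prime, and we solve the extension problems over $\Z$. The proof of degeneration localizes to polynomials with a rotational symmetry of order $p$. Rossi \cite{rossi} used such fixed points for a similar purpose in configuration spaces of the plane.

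\section{Review on equivariant homology and the bar construction}\label{review}

Fix $2\le k\le d$ and write $U=U_{d,k}$. We allow a twist: $G$ acts on $V_d\otimes\det^e$, where
\begin{equation}\label{twist}
D:=d+2e\neq0,\quad\text{and every prime divisor of $D$ divides $e$.}
\end{equation}
The introduction is the case $e=0$, and other values appear in \ref{hyper}. Let $T\subset G$ be the compact diagonal torus, so that $H^*(BT)=R_T$. Put
$$t=v-u,\qquad z=Du+et,\qquad w_j=z+jt,\qquad \pi_a=w_0w_1\cdots w_{a-1}.$$
The weights of our representation are $w_0,\dots,w_d$, and $w_j^*=w_{d-j}$. From now on $\Pi=\pi_k$ and $I=(\dd\Pi,\dd(u\Pi))$. If a prime $p$ does not divide $D$, then $z$ and $t$ are linearly independent modulo $p$. If $p\mid D$, then $p$ divides $z$ and $d$. Note that $2\mid D$ exactly when $d$ is even.

By the projective bundle theorem, any $G$-space $X$ satisfies
\begin{equation}\label{GT}
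H^*_T(X)=R_T\otimes_RH^*_G(X)=H^*_G(X)\oplus uH^*_G(X).
\end{equation}
We will therefore work with $T$. For a pointed compact semialgebraic $T$-space $X$, let $h_*(X)$ be the equivariant Borel--Moore homology \cite{eg} of the complement of the base point. It has long exact sequences, external products and Thom isomorphisms. If $Z$ is an oriented manifold with one-point compactification $Z^+$, then $h_i(Z^+)=H_T^{\dim Z-i}(Z)$.

Let $A\subset T$ be the subgroup of elements of order dividing $p$. The ring $H^*(BA;\F_p)$ is free over $R_T/p$, and $A$-equivariant homology modulo $p$ is obtained from $h_*(-;\F_p)$ by this extension of scalars. We need the localization theorem in the following form: if $X'\subset X$ is closed and invariant, and all $A$-stabilizers on $X\setminus X'$ lie in the kernel of the character $t$, then $X'\to X$ induces an isomorphism in $A$-equivariant homology after inverting $t$.

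\smallskip

Identify $V_n$ with the polynomials of degree at most $n$ in one variable $s$, and let $T$ act on the coefficient of $s^{n-j}$ with weight $w_j$. For $n=d$ this is the given action. Set
$$W_n=\{f\in V_n\ |\ f\ne0,\ \deg f>n-k\}/\R_{>0},$$
and let $U_n\subset W_n$ consist of the polynomials with no $k$-fold root in $\C$. Thus $U_d=U/\R_{>0}$. Let $M_r\cong\C^r$ be the space of monic polynomials of degree $r$, with weight $jt$ on the coefficient of $s^{r-j}$.

Under multiplication, $\sM=\bigvee_r M_r^+$ is a pointed commutative monoid, namely the free one on the sphere $M_1^+$. The space $W_n^+$ is the sphere of $V_n$ modulo the sphere of $V_{n-k}$, so $\sW=\bigvee_nW_n^+$ is a pointed commutative monoid as well. Let $\sW^0$ denote $\sW$ with the action in which $z$ is replaced by $0$. Then $\sW^0$ acts equivariantly on $\sW$, and $g\mapsto g^k$ is an equivariant monoid map $\sM\to\sW^0$. It is continuous at infinity, because a limit of unbounded elements of $M_r$ in the sphere of $V_r$ has degree less than $r$. In this way $\sW$ is an $\sM$-module.

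For an $\sM$-module $\mathsf X$ let $B(\sM,\mathsf X)$ be the bar construction $B(S^0,\sM,\mathsf X)$, where $M_r^+$ acts on $S^0$ by the constant map for $r>0$. The space $B(\sM,\sW)$ is a wedge of spaces $B_n$. The nondegenerate $l$-simplices of $B_n$ are parametrized by
\begin{equation}\label{simplices}
M_{r_1}\times\dots\times M_{r_l}\times W_{n-kr},\qquad r_i\ge1,\quad r=\textstyle\sum r_i .
\end{equation}
We call $r$ the \emph{size}. Let $\cK_n\subset B_n$ be the part of size at most $1$.

\begin{lemma}[cf.\ \cite{rw}]\label{bar}
The collapse map $B_d\to U_d^+$ induces an isomorphism in $h_*$.
\end{lemma}

\begin{proof}
Filter $\sW$ by the submodules generated by $W_0,\dots,W_n$. By unique factorization the $n$-th quotient is the free module $\sM\wedge U_n^+$. Its bar construction retracts onto $U_n^+$, so it contributes to the homology of $B_d$ only when $n=d$.
\end{proof}

The fundamental classes $\gamma_r$ of the spaces $M_r$ satisfy $\gamma_r\gamma_{r'}=\binom{r+r'}{r}\gamma_{r+r'}$. They span a divided power algebra $\Gamma$ over $\Z$. The skeleta of the bar construction give a spectral sequence whose page $E^1$ is the normalized bar complex of the $\Gamma$-module $h_*(\sW)$. By Lemma \ref{bar}, its summand for $B_d$ reads
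\begin{equation}\label{ss}
E^2=\Tor^\Gamma\big(\Z,h_*(\sW)\big)_d\ \Longrightarrow\ H^*_T(U),
\end{equation}
with any coefficients. An element of size $r$ in column $l$, with coefficient in $H^j_T(W_{d-kr})$, contributes to the cohomological degree
$$j+2(k-1)r-l.$$
All Poincar\'e series refer to this degree, which is recorded by a variable $q$.

\section{Coincident root loci and the second page}\label{page}

For $n\ge0$ the space $W_n$ retracts onto the sphere with weights $w_0,\dots,w_{a-1}$, where $a=\min(k,n+1)$. Hence
$$N_n:=H^*_T(W_n;\Z)=R_T/(\pi_a),\qquad \bar N_n:=H^*_T(W_n;\F_p)=N_n/p\oplus N_n[p].$$
Here $N_n[p]$ is the kernel of multiplication by $p$, with degrees lowered by one. The two summands are the even and the odd part, so the decomposition is natural. For $n<0$ we put $N_n=0$. If the terms of a complex $X$ are sums of modules $N_n$, we form $\bar X=X/p\oplus X[p]$ termwise.

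\begin{lemma}\label{theta}
For $r\ge1$ the map $\gamma_r:N_n\to N_{n+kr}$ is multiplication by
$$\theta_{n,r}=\frac1{r!}\sum_{i=0}^{k-1}\binom{kr}{i}(n+1)(n+2)\cdots(n+kr-i)\;t^{kr-r-i}\,\pi_i .$$
The polynomial $\theta_n:=\theta_{n,1}$ satisfies $t\theta_n=w_{n+1}\cdots w_{n+k}-\pi_k$.
\end{lemma}

When $n+kr=d$, this is the Thom polynomial of the coincident root locus of type $(1^nk^r)$, reduced modulo $\Pi$. In particular $\theta_{d-k}=\dd\Pi$.

\begin{proof}
All actions factor through a torus whose character group has the basis $z,t$. By naturality we may replace $R_T$ by $\Z[z,t]$, and then $N_{n+kr}$ is free over $\Z[t]$. The class of the origin of $M_r$ is $r!\,t^r\gamma_r$. It acts as the Gysin map of $f\mapsto s^{kr}f$, that is, as multiplication by $w_{n+1}\cdots w_{n+kr}$. Vandermonde's identity for rising factorials expands this product as
$$\sum_{i=0}^{kr}\binom{kr}{i}(n+1)\cdots(n+kr-i)\,t^{kr-i}\pi_i .$$
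The terms with $i\ge k$ vanish in $N_{n+kr}$. Now divide by $r!\,t^r$.
\end{proof}

Fix a prime $p$ and localize at $p$. Put $Y=Y_0=\gamma_1$ and $Y_i=Y_{i-1}^p/p$, so that $Y_i$ is a unit multiple of $\gamma_{p^i}$.

\begin{lemma}\label{vanish}\
\begin{enumerate}
\item For $i\ge1$ the element $Y_i$ acts as zero on every $\bar N_n$.
\item The element $Y^{p-1}$ acts as zero on $\bar N_n$, except possibly when $p=2$, $k$ is odd and $n$ is even. Modulo $2$ we have $\theta_n\equiv k(n+1)\pi_{k-1}$.
\item Let $p\mid D$. Then $Y$ acts as zero on $\bar N_n$ if $p\mid n+k$, and also if $p=2$ and $n>0$. If $p=2$ and $k$ is odd, then $Y$ kills $N_0/2$ and maps $N_0[2]$ isomorphically onto $N_k[2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by a polynomial divisible by $p$ is zero on both $N_n/p$ and $N_n[p]$, provided that its quotient by $p$ still defines a map on $N_n$. This is automatic if the divisibility holds in $\Z[z,t]$, since the target is torsion free there.

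The coefficients in Lemma \ref{theta} are multiples of
$$\frac{(kr)!}{(k-1)!\,r!}=\binom{k-1+r}{r}\frac{(kr)!}{(k-1+r)!}.$$
For $r\ge2$ this is a multiple of $kr$, which gives (1). If $p$ is odd and $r=p-1$, the product $k(k+1)\cdots(kr)$ has at least $p$ factors. If $r=1$, the terms with $i<k-1$ contain the even factor $(n+1)(n+2)$. This gives (2).

Let $p\mid D$, so that $w_j\equiv jt$, and let $a=\min(k,n+1)$. The module $N_n[p]$ is free over $R_T/p$ on $\pi_a/p$. The operator $Y$ sends this generator to $\theta'\pi_k/p$, where $\theta'=\theta_n\pi_a/\pi_k$ divides $\theta_n$ and
$$t\theta'=w_{n+k-a+1}\cdots w_{n+k}-w_0\cdots w_{a-1}.$$
Thus $\theta'\equiv\theta_n\equiv0$ as soon as $p$ divides one of $n+k-a+1,\dots,n+k$. For $n=0$ we have $\theta'=k$, while $\theta_0\equiv k\pi_{k-1}\equiv0$ if $p=2$.
\end{proof}

\noindent{\bf A small complex.}
We use Tate's theorem \cite[Theorem 4]{tate}. Suppose that $(y_i)$ and $(f_j)$ are regular sequences in a Noetherian ring $P$, with $f_j=\sum a_{ji}y_i$. Then a free resolution of $P/(y_i)$ over $P/(f_j)$ is obtained by adjoining exterior variables $\sigma_i$ and divided power variables $\varphi_j$, with differential $\delta\sigma_i=y_i$ and $\delta\varphi_j=\sum a_{ji}\sigma_i$. This applies to
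$$\Gamma\otimes\Z_{(p)}=\Z_{(p)}[Y_0,Y_1,\dots]/(pY_i-Y_{i-1}^p),$$
because only finitely many variables matter in each size. We get variables $\sigma_i$ ($i\ge0$) in column $1$ and $\varphi_i$ ($i\ge1$) in column $2$, of size $p^i$, with
\begin{equation}\label{delta}
\delta\sigma_i=Y_i,\qquad \delta\varphi_i=p\sigma_i-Y_{i-1}^{p-1}\sigma_{i-1}.
\end{equation}
Let $\cT=\bigoplus_\mu\mu N_{d-k|\mu|}$ be the resulting complex, where $\mu$ runs over the monomials and $|\mu|$ is the size. The page $E^1$ of \eqref{ss} is homotopy equivalent to $\cT$ over $\Z_{(p)}$, and to $\bar\cT$ over $\F_p$. These equivalences come from a comparison of graded free resolutions, so they respect the filtration by size. The first page for $\cK_n$ is
$$K_n=\big(\sigma_0N_{n-k}\xrightarrow{\ Y\ }N_n\big).$$

Let $C_r$ be spanned over $\Z_{(p)}$ by the monomials of size $r$ not containing $\sigma_0$, with the differential given by $\varphi_i\mapsto p\sigma_i$ only. It is zero unless $p\mid r$. For $r>0$ its differential is $p$ times an acyclic one. Hence $C_r$ is then a direct sum of shifts of the complex
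$$L=\big(\Z_{(p)}\xrightarrow{\ p\ }\Z_{(p)}\big)\qquad\text{in degrees $-1$ and $0$.}$$
The ranks of $C_r$ are counted by the polynomial $\beta_r(q)$ defined by
\begin{equation}\label{beta}
\sum_{r\ge0}\beta_r(q)x^r=\prod_{i\ge1}\frac{1+q^{2(k-1)p^i-1}x^{p^i}}{1-q^{2(k-1)p^i-2}x^{p^i}} .
\end{equation}

We define polynomials $\kappa_n(q)$ as follows. For $n<0$ put $\kappa_n=0$. For $0\le n<k$ put $\kappa_n=1+q^{2n+1}$ if $p\mid D$, and $\kappa_n=1-q^{2n+2}$ otherwise. For $n\ge k$ put
$$\kappa_n=\begin{cases}1+q^{2k-1}+q^{2k-3}(1+q^{2a-1})&\text{if } p\mid D,\\
1-q^{2k}-q^{2k-2}(1-q^{2\nu})+q^{2k-3}(q^{2\nu}-q^{2a})&\text{if } p\nmid D.\end{cases}$$
Here $a=\min(k,n-k+1)$ and $\nu=\min(\|k\|,\|n-k+1\|)$, where $\|\cdot\|$ is the distance to the nearest multiple of $p$.

Call the situation \emph{exceptional} if $p=2$, $k$ is odd and $2k\mid d$. Set
\begin{equation}\label{P}
P_p(q)=\sum_{r\ge0}\beta_r\kappa_{d-kr}-\begin{cases}(1+q)q^{4k-5}\beta_{d/k-2}&\text{if exceptional,}\\0&\text{otherwise.}\end{cases}
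\end{equation}

\begin{proposition}\label{E2}\
\begin{enumerate}
\item The homology of $\bar\cT$ has Poincar\'e series $P_p(q)/(1-q^2)^2$.
\item If $p=2$ or $p\mid D$, this homology has no $t$-torsion.
\item Exclude the exceptional case with $d=2k$. Then $\cT$ has a filtration that begins with $K_d$ and whose other quotients have the form $X\otimes L$, where the terms of $X$ are sums of modules $N_n$. The induced filtration of $\bar\cT$ splits. In the non-exceptional case the quotients are the complexes $K_{d-kr}\otimes C_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
First we show that for $n\equiv d \pmod p$ the homology of $\bar K_n$ has series $\kappa_n/(1-q^2)^2$. This is clear for $n<k$, so let $n\ge k$. If $p\mid D$, the differential is zero by Lemma \ref{vanish}(3), and $\bar K_n$ is free over $R_T/p$ on four generators of the stated degrees.

If $p\nmid D$, the modules $N_n[p]$ vanish and $t$ is not a zero divisor on $N_n/p$. By Lemma \ref{theta}, the kernel of $Y$ on $\bar N_{n-k}$ is generated by
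$$\pi_k/\gcd(\pi_k,\ w_{n-k+1}\cdots w_n)\in R_T/p.$$
The forms $w_i$ and $w_j$ are proportional modulo $p$ exactly when $i\equiv j$. After discarding full periods we compare two arcs in $\Z/p$, each of length $k\bmod p$, which differ by a shift of $n-k+1$. Exactly $\nu$ points of the first arc lie outside the second. So the generator has $\nu$ linear factors, and adding the series of kernel and cokernel gives $\kappa_n$. If moreover $p=2$, then $Y$ is $0$ or $\pi_{k-1}$, so neither kernel nor cokernel has $t$-torsion.

In the non-exceptional case, filter $\cT$ by the size of the monomials, not counting $\sigma_0$. The quotients are $K_{d-kr}\otimes C_r$. The terms of \eqref{delta} that lower the filtration involve either some $Y_i$ with $i\ge1$, or $Y^{p-1}$ applied to $N_{d-kr}$ with $p\mid r$. They vanish on $\bar\cT$ by Lemma \ref{vanish}. Indeed, if $p=2$, $k$ is odd and $d-kr$ is even, then $2\mid D$ and $d-kr\neq0$. All three statements follow.

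In the exceptional case put $\rho=d/k$. By Lemma \ref{vanish}, the only nonzero part of the differential of $\bar\cT$ is
$$Y\otimes\frac{\partial}{\partial\varphi_1}:\ N_0[2]\otimes C_\rho\longrightarrow\sigma_0N_k[2]\otimes C_{\rho-2}.$$
It is a split surjection of free $R_T/2$-modules, and the generators of its target are counted by $q^{4k-4}\beta_{\rho-2}$. This gives (1) and (2).

For (3) we have $\rho\ge4$. Filter by size, but merge the sizes $0,1$ into one step and the sizes $\rho-1,\rho$ into one step. This filtration splits on $\bar\cT$, and only the form of the last quotient is in question. Write $C=C'\otimes C''$, where $C'$ involves $\sigma_1,\varphi_1$ and $C''$ involves the remaining variables. The last quotient is
$$\bigoplus_j\big(N_0\otimes C'_{\rho-j}\to\sigma_0N_k\otimes C'_{\rho-j-2}\big)\otimes C''_j .$$
For $j>0$ the factor $C''_j$ is a sum of shifts of $L$. For $j=0$ the map $\partial/\partial\varphi_1:C'_\rho\to C'_{\rho-2}$ is an isomorphism between two shifts of $L$. So each summand has the required form.
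\end{proof}

It remains to treat the first step of the filtration and the excluded case. Put
\begin{equation}\label{m}
b=\min(k,d-k+1),\qquad m=\prod_{j=0}^{b-1}\gcd(D,j+e),\qquad \omega=\pi_b/m .
\end{equation}
Since $w_j=Du+(j+e)t$, the polynomial $\omega$ is a product of primitive linear forms.

\begin{lemma}\label{K}\
\begin{enumerate}
\item Over $\Z$, the homology of $K_d$ is $R_T/IR_T$ in column $0$ and $R_T/m$ in column $1$. The latter is generated by $\sigma_0\omega$, of degree $2k+2b-3$.
\item Let $p=2$, $k$ odd and $d=2k$. The homology of $\cT$ is $R_T/IR_T$ in column $0$ and $R_T/(m/2)\oplus R_T/2$ in column $1$, with generators of degrees $4k-3$ and $4k-5$. It is zero in the other columns.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The differential is $\dd\Pi:R_T/(\pi_b)\to R_T/(\Pi)$. Since $\dd(u\Pi)=\Pi+v\,\dd\Pi$, its cokernel is $R_T/IR_T$. The polynomial $\Pi/\omega=m\,w_b\cdots w_{k-1}$ is symmetric, so $\dd\Pi=(\Pi/\omega)\,\dd\omega$. As $2(b-1)<d$, the polynomial $\omega$ is coprime to $\omega^*=\omega+t\,\dd\omega$, hence to $\dd\omega$. Therefore the kernel is $(\omega)/(m\omega)$.

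(2) The complex is $\varphi_1N_0\to\sigma_0N_k\oplus\sigma_1N_0\to N_{2k}$. We have $\theta_0=k\Pi/z$, so the first map is injective. The polynomial $\theta_k$ is divisible by $2$ already in $\Z[z,t]$. Hence $Y_1=Y^2/2$ acts on $N_0$ as $\theta_0\theta_k/2$. In $R_T$ the polynomial $\theta_0$ is also divisible by $2$, because it contains the factor $w_2$. So $\eta=\sigma_1-(\theta_0/2)\sigma_0$ is a cycle.

The cokernel of the first map has generators $\sigma_0,\eta$ and relations
$$\Pi\sigma_0=0,\qquad 2\eta=0,\qquad z\eta+k(\Pi/2)\sigma_0=0.$$
Since $2\mid z$ and $k$ is a unit, it equals $\sigma_0R_T/(\Pi/2)\oplus\eta R_T/2$. Now argue as in (1).
\end{proof}

\section{The integral cohomology of the moduli stack}\label{moduli}

We first show that \eqref{ss} degenerates modulo $p$. This gives the number of generators of each integral cohomology group. Away from $\cK_d$, the integral second page bounds the length of the group by the same number. Comparing the two determines the group.

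\begin{proposition}\label{degen}
With $\F_p$-coefficients the spectral sequence \eqref{ss} degenerates at $E^2$.
\end{proposition}

\begin{proof}
We may replace $T$ by its subgroup $A$. This affects neither degeneration nor the absence of $t$-torsion.

\smallskip
\emph{Step 1: the spectral sequence degenerates after inverting $t$.}
Let $\sM'\subset\sM$ and $\sW'\subset\sW$ consist of the polynomials of the form $s^af(s^p)$. If a point of \eqref{simplices} is fixed by an element of $A$ outside $\ker t$, then all its components have this form. By the localization theorem it suffices to prove degeneration for $B(\sM',\sW')$. Note that $A$ acts trivially on $\sM'$.

Let $\sP\subset\sM'$ be the submonoid where all roots of $f$ are real and nonnegative. Let $\sQ\subset\sM'$ be the submonoid of polynomials in $s^p$. The degree $r$ part of $\sP$ is $S^0$ for $r<p$. For $r\ge p$ it is a compactified closed orthant, hence contractible. Thus the monoid map $\sP\wedge\sQ\to\sM'$ is a homotopy equivalence, and we may replace $\sM'$ by $\sP\wedge\sQ$.

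The monoid $\sQ$ is the free commutative monoid on the sphere $S^2=\{s^p-c\}^+$. It acts through the submonoid of $\sW^0$ formed by the polynomials in $s^p$ in those $W_n$ with $p\mid n$. The group $A$ acts trivially on this submonoid. The generating sphere maps to its part with $n=kp$, which is
$$S^{2k+1}/S^{2(k-k')+1},\qquad k'=\lceil k/p\rceil\le k-1 .$$
This space is $3$-connected, so the map from $S^2$ is null-homotopic. Hence the action of $\sQ$ can be deformed to the trivial one, through equivariant actions that commute with $\sP$. The deformation does not change the spectral sequence. By the K\"unneth and Eilenberg--Zilber theorems, the spectral sequence is now the tensor product of those of $B(\sQ,S^0)$ and $B(\sP,\sW')$.

On $B(\sQ,S^0)$ the group acts trivially. This space is a wedge indexed by size, and the ordinary homology spectral sequence of each summand has one row. So it degenerates at $E^2$.

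The $\sP$-module $\sW'$ is a wedge indexed by the residue $j$ of $n-\deg g$ modulo $p$, for $g\in W_n$. On the $j$-th summand ($0\le j<p$) the group $A$ acts by the scalar $w_j$. So $A$ is the product of a subgroup acting trivially and a subgroup acting freely off the base point. It is therefore enough to treat the ordinary homology of the quotient of this summand by $A$.

The part of this quotient coming from $W_n$ is either empty or an oriented manifold of dimension $e_n=2\lfloor(n-j)/p\rfloor+1$. In the latter case it retracts onto a sphere or a lens space of dimension at most $2k'-1\le2k-3$. Its Borel--Moore homology therefore lies in degrees from $e_n-2k+3$ to $e_n$.

The reduced homology of $\sP$ is $\F_p[s]/(s^p)$, concentrated in degree $0$. The minimal resolution of $\F_p$ over this ring has one generator in each column $l$. Their sizes $r_l$ increase and satisfy $r_{l+2}=r_l+p$. So column $l$ of $E^2$ lies in the rows just described, with $n=d-kr_l$. Passing from column $l$ to column $l-i$ raises $e_n$ by at least $2k\lfloor i/2\rfloor$. The differential of $E^i$ raises the row by $i-1$, and
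$$2k\lfloor i/2\rfloor-2k+3>i-1\qquad\text{for } i\ge2.$$
Hence all these differentials vanish.

\smallskip
\emph{Step 2: $p=2$ or $p\mid D$.} By Proposition \ref{E2}(2), $E^2$ embeds in $E^2[1/t]$. Step 1 and induction on the page show that all differentials vanish.

\smallskip
\emph{Step 3: $p$ odd.} Since $\sM$ is commutative, multiplication gives a pairing
$$B(\sM,\sW^0)\wedge B(\sM,\sW)\to B(\sM,\sW).$$
It induces a pairing of spectral sequences, which on $E^1$ is the shuffle product.

Let $r$ be a positive multiple of $p$. As an $A$-space, the summand $B^0_{kr}$ of $B(\sM,\sW^0)$ is the bar construction for untwisted forms of degree $kr$. Its spectral sequence degenerates by Step 2. By Proposition \ref{E2}(3), the projection of its first page onto the part of size $r$ is surjective in homology. So for each monomial $\mu\in C_r$ there is a permanent cycle $\tilde\mu$ whose part of size $r$ represents $\mu\otimes[1]$. Here $[1]$ is the class of the fixed point $1\in W_0$. For $r=0$ we take $\tilde\mu=[1]$.

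Multiplication by these cycles defines a chain map
$$\bigoplus_\mu E^1(\cK_{d-k|\mu|})\longrightarrow E^1(B_d).$$
The shuffle product on $\Tor^\Gamma(\Z,\F_p)$ agrees with the product of Tate's resolution, so the elements $\mu$ and $\mu\sigma_0$ form a basis of it. Consequently our map is a quasi-isomorphism on the quotients of the size filtration, and hence a quasi-isomorphism. The spectral sequence of $\cK_n$ has only the columns $0$ and $1$, so it degenerates at $E^2$. Thus $E^2(B_d)$ is spanned by products of permanent cycles.
\end{proof}

Together with Proposition \ref{E2}(1) and \eqref{GT}, this gives:

\begin{corollary}\label{series}
The Poincar\'e series of $H^*_G(U_{d,k};\F_p)$ is
$$\frac{P_p(q)}{(1-q^2)(1-q^4)}.$$
\end{corollary}

\begin{theorem}\label{main}
Let $2\le k\le d$, let $e$ satisfy \eqref{twist}, and let $b$ and $m$ be given by \eqref{m}. Put $m'=m/2$ if $k$ is odd and $d=2k$, and $m'=m$ otherwise. Then the map $R\to H^*_G(U_{d,k};\Z)$ has kernel $I$, and its image is an additive direct summand. As graded groups,
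$$H^*_G(U_{d,k};\Z)\ \cong\ R/I\ \oplus\ (R/m')\,\xi\ \oplus\bigoplus_{p\le d/k}\Theta_p ,$$
where $\deg\xi=2k+2b-3$ and $\Theta_p$ is an $\F_p$-vector space with Poincar\'e series
$$\frac{q}{1+q}\cdot\frac{P_p(q)-\kappa_d(q)}{(1-q^2)(1-q^4)} .$$
\end{theorem}

\begin{proof}
It suffices to prove the analogous statement for $T$, with $R_T$ in place of $R$ and $(1-q^2)^2$ in place of $(1-q^2)(1-q^4)$. Indeed, by \eqref{GT} the map $R/I\to H^*_G(U)$ is then defined and is a retract of a split injection. Its cokernel is determined degree by degree, by cancellation of finitely generated abelian groups. We may also work at one prime $p$ at a time. Note that $P_p=\kappa_d$ for $p>d/k$.

In the exceptional case with $d=2k$, Lemma \ref{K}(2) shows that the integral page $E^2$ has two columns. They are the even and the odd cohomology. Since $P_2-\kappa_d=(1+q)q^{4k-6}$ in this case, the statement follows.

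In all other cases put $Z=B_d/\cK_d$, and write $h^i$ for $h_{2d+1-i}$. Let $X\otimes L$ be one of the quotients in Proposition \ref{E2}(3). It is the cone of multiplication by $p$ on $X$. It has the subcomplex $X[p]$, and the quotient by this subcomplex is quasi-isomorphic to $X/p$. Let $\alpha_i$ be the sum over all these $X$ of $\dim H^i(\bar X)$. The integral spectral sequence of $Z$ then shows that
\begin{equation}\label{length}
\operatorname{length}\,h^i(Z;\Z_{(p)})\le\alpha_i .
\end{equation}

Modulo $p$, Proposition \ref{E2}(3) gives $E^2(B_d)=E^2(\cK_d)\oplus E^2(Z)$, and $E^2(Z)$ has dimension $\alpha_i+\alpha_{i+1}$ in degree $i$. Consider the inequalities
$$\dim h^i(B_d;\F_p)\le\dim h^i(\cK_d;\F_p)+\dim h^i(Z;\F_p)\le\dim E^2(B_d)^i .$$
By Proposition \ref{degen} both are equalities. Hence $h^i(B_d;\F_p)\to h^i(Z;\F_p)$ is onto, and its target has dimension $\alpha_i+\alpha_{i+1}$.

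Let $g_i$ be the minimal number of generators of the finite group $h^i(Z;\Z_{(p)})$. By universal coefficients $g_i+g_{i+1}=\alpha_i+\alpha_{i+1}$, while $g_i\le\alpha_i$ by \eqref{length}. So $g_i=\alpha_i$, and \eqref{length} forces $h^i(Z;\Z_{(p)})=\F_p^{\alpha_i}$. Moreover
$$(1+q^{-1})\sum_i\alpha_iq^i=\frac{P_p-\kappa_d}{(1-q^2)^2}.$$

Every element of $h^*(Z;\Z_{(p)})$ is thus the integral Bockstein of a class modulo $p$, and that class lifts to $B_d$. So the element lifts to a class in $h^*(B_d;\Z_{(p)})$ that is killed by $p$. It follows that
$$0\to h^*(\cK_d;\Z_{(p)})\to H^*_T(U;\Z_{(p)})\to h^*(Z;\Z_{(p)})\to0$$
is exact and additively split. The even and odd parts of the first term are given by Lemma \ref{K}(1), and the even part is the image of $R_T$.
\end{proof}

Let $\tilde\Delta$ be the space of pairs consisting of a point of $\p^1$ and a form vanishing there to order at least $k$. It is a vector bundle over $\p^1$, and the projection $f:\tilde\Delta\to V_d$ is proper with image $V_d\setminus U$. Restriction to the point $s=\infty$ identifies both the $G$-equivariant cohomology ring and the $G$-equivariant Chow ring of $\tilde\Delta$ with $R_T$. Localization on $\p^1$ then gives $f_!(g)=\dd(g\Pi)$.

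\begin{corollary}\label{chow}
The integral equivariant Chow ring of $U_{d,k}$ is $R/I$, and the cycle map to $H^*_G(U_{d,k};\Z)$ is injective.
\end{corollary}

\begin{proof}
By excision $R\to CH^*_G(U)$ is onto, and it kills the generators $f_!(1)$ and $f_!(u)$ of $I$. The composite $R/I\to CH_G^*(U)\to H^*_G(U;\Z)$ is injective by Theorem \ref{main}.
\end{proof}

\begin{theorem}\label{ring}
Let $e=0$ and $d\ge3$. If $d<2k$, then as a ring
$$H^*_G(U_{d,k};\Z)=\Z[c_1,c_2,\xi]\big/\big(\dd\Pi,\ \dd(u\Pi),\ m\xi,\ \xi^2\big),\qquad\deg\xi=2d-1 .$$
If $d\ge2k$, the same presentation holds, with $\deg\xi=4k-3$, after inverting the primes $p\le d/k$.
\end{theorem}

\begin{proof}
In both cases $H^*_T(U)$ is the homology of $K_d$ as an $R_T$-module. The generator $\xi=\sigma_0\omega$ of the odd part has the lowest odd degree, so it lies in $H^*_G(U)$ by \eqref{GT}. Since $R_T$ is free over $R$, we get $H^*_G(U)=R/I\oplus(R/m)\xi$ as an $R$-module.

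It remains to show that $\xi^2=0$. We have $2\xi^2=m\xi^2=0$. This settles the case $d\ge2k$, where $2$ is inverted, and the case of odd $d$, where $m$ is odd.

Let $d<2k$ be even, so that $k\ge3$ and $b=d-k+1$. The square of an integral class of odd degree $2d-1$ is the integral Bockstein of $\Sq^{2d-2}$ of its reduction. So it suffices to show that $\Sq^{2d-2}\xi=0$ modulo $2$.

Regard $f_!$ as a map to $H^*_G(V_d,U)$. As $\omega^*\Pi$ is symmetric, $f_!(\omega^*)$ maps to zero in $R$. It is therefore the coboundary of a class in $H^{2d-1}_G(U)$. The part of $\tilde\Delta$ over $W_d$ is $M_1\times W_{d-k}$, and it maps homeomorphically onto $W_d\setminus U_d$. It contains the fixed point $s=0$ of $\p^1$ instead of $s=\infty$, so $\omega^*$ restricts to $\omega\in N_{d-k}$. Hence the class just found is $\pm\xi$.

Modulo $2$, the coboundary is injective in odd degrees and commutes with the total square $\Sq$. Since $w_j\equiv jt$, the Wu formula gives
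$$\Sq f_!(\omega^*)=f_!\Big(\Sq(\omega^*)\,\frac{\prod_{j<k}(1+w_j)}{1+t}\Big)=f_!\Big(\Sq(\omega^*)\,(1+t)^{\lfloor k/2\rfloor-1}\Big).$$
Therefore $\Sq^i\xi=0$ for $i>2(b+\lfloor k/2\rfloor-1)=2(d-\lceil k/2\rceil)$. As $k\ge3$, this includes $i=2d-2$.
\end{proof}

\begin{discussion}{\bf The semistable locus.}
Theorem \ref{ring} with $k=\lfloor d/2\rfloor+1$ is the presentation stated in the introduction. Since $d\mid m$, the map $R\to H^*_G(X^{ss};\Z)$ is never onto. The relations used in \cite[Theorem 4.3]{fnr} are the Thom polynomials $\dd\Pi$ and
$$\dd(w_k\Pi)=(d-2k)\,\dd(u\Pi)+kc_1\,\dd\Pi .$$
For odd $d$ we have $d-2k=-1$, so they generate $I$ over $\Z$. For even $d$ we have $d-2k=-2$, and they give only twice the second generator.

For $d=3$ the ring is $\Z[c_1,c_2,\xi]/(6c_1,3c_2,3\xi,\xi^2)$ with $\deg\xi=5$. Here $X^{ss}$ is one orbit, and this is the cohomology ring of its stabilizer $\Z/3\times S_3$.
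\end{discussion}

\begin{discussion}{\bf The stable locus.}
Let $e=0$ and $d=2k\ge4$, so that $U_{d,k}=X^s$ and $m=\prod_{0\le j<d/2}\gcd(d,j)$. Theorem \ref{main} gives, as graded groups,
$$H^*_G(X^s;\Z)\cong\begin{cases}R/I\oplus(R/m)\xi\oplus(R/2)\eta\oplus(R/2)\zeta&\text{if }4\mid d,\\[2pt]
R/I\oplus\big(R/\tfrac m2\big)\xi\oplus(R/2)\eta&\text{if }4\nmid d.\end{cases}$$
The degrees of $\eta$, $\zeta$ and $\xi$ are $2d-5$, $2d-4$ and $2d-3$. Theorem \ref{ring} gives the ring over $\Z[1/2]$.
\end{discussion}

\begin{discussion}\label{hyper}{\bf Other twists.}
If $d$ is odd and $e=(1-d)/2$, then $D=m=1$. In this case $[U/G]=[\p U/PGL_2]$ is the moduli stack of $d$ unordered points on a line, with multiplicities less than $k$.

If $g\ge2$ is even, $d=2g+2$, $k=2$ and $e=-g$, then $D=m=2$. In this case $[U/G]$ is the stack of smooth hyperelliptic curves of genus $g$ \cite[Corollary 4.7]{av}. Corollary \ref{chow} recovers the Chow ring of \cite{ef} over $\C$, and Theorem \ref{main} gives all integral cohomology groups of this stack. For $g=2$ and $p=2,3,5$, Corollary \ref{series} yields
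$$\frac{1+q^2+2q^3+q^4+q^5}{(1-q)(1-q^4)},\qquad\frac{1+q^3+q^4+q^5}{1-q^4},\qquad\frac1{1-q}.$$
These are the series found by Benson and Cohen \cite{bc} for the mapping class group of genus two.
\end{discussion}

\begin{remark}
For $d\ge2k$ we have determined all cohomology groups and the subring $R/I$, but not the remaining products at the primes $p\le d/k$. For the stable locus this gap concerns only the prime $2$. All our results are about quotient stacks, and the torsion in the cohomology of the coarse quotients is a separate question.
\end{remark}

\end{document}
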